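\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsfonts,amssymb,amsmath,cite}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\const}{\mathrm{const}}

\newenvironment{Definition}{\par\bigskip\noindent{\bf Definition.}}{\par\bigskip}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\title{The Limit Spectral Graph and the Eigenvalue Density for the
Semi-Classical Sturm--Liouville Problem With an Entire Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The semi-classical limit of the spectrum of the Sturm--Liouville problem is
found for entire complex potentials and for analytic families of polynomial
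ones. The limit density of eigenvalues is given by one explicit formula, valid
along a set of parameter values of density one. In the absence of a certain
resonance the full limit exists, and the spectrum converges to a graph described
by the geodesics of a flat metric. It is proved that the resonance never occurs
for a polynomial potential with a linear spectral parameter. For potentials which
are analytic but not entire, the limit spectral set may contain a disc.
\end{abstract}
\frenchspacing

This paper is concerned with the behaviour, as $k\to+\infty$, of the spectrum of
the problem
\begin{gather}
\label{eq}
-y''(z)+k^2P(z,\lambda)y(z)=0,\\
\label{bc}
y(a)=y(b)=0.
\end{gather}
Here $a\ne b$, the spectral parameter $\lambda$ ranges over a domain
$G\subset\CC$, and $P$ belongs to one of two classes.

\begin{itemize}
\item[(A)] $P$ is a polynomial in $z$ of degree $n\geqslant1$ with coefficients
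holomorphic in $G$. Its leading coefficient has no zeros. Its discriminant and its
values at the finite boundary points do not vanish identically. A boundary point
may be infinite: $a=e^{i\varphi}\infty$ means that $y(re^{i\varphi})\to0$ as
$r\to\infty$. The direction $\varphi$ must then lie strictly inside a Stokes
sector for all $\lambda\in G$, and two infinite points must belong to different
sectors.
\item[(B)] $P=V(z)-\lambda$, where $V$ is an arbitrary non-constant entire
function, $G=\CC$, and $a$, $b$ are finite.
\end{itemize}
The {\it limit spectral set} consists of the points of $G$ at which eigenvalues
accumulate along some sequence $k\to\infty$.

For polynomial families, Shkalikov and Tumanov \cite{ST} (see also \cite{ST2})
identified this set with a union of curves of three types, and gave quantization
rules on the arcs which meet no other curves. Their proof is given in outline, and
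the branching points of the turning points are removed from $G$. Particular
classes of potentials were treated in \cite{Sh,R,GS,NS}. For holomorphic $V$,
Nedelec \cite{N} proved that there is no spectrum near $\lambda$ if $a$ and $b$
are joined by a progressive path (see below), and obtained the converse for large
$|\lambda|$ under additional assumptions. For a difference analogue of the
problem, Shapiro \cite{S} has recently found the limit density when $\im V$ is
monotone and $V$ has a suitable holomorphic extension; without monotonicity his
result is conditional. We know of no earlier description of the whole limit set,
or of the limit density, for general entire potentials. The principle that the
growth of solutions is measured by the heights of a quadratic differential is
known in other settings, see \cite{D}.

Let us fix the notation. If $a$ and $b$ are finite, let $y_a$, $y_b$ be the
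solutions of \eqref{eq} with $y_a(a)=y_b(b)=0$, $y_a'(a)=k$, $y_b'(b)=-k$. The
eigenvalues are the zeros of the characteristic determinant
\[
\Delta(\lambda,k)=k^{-1}(y_a'y_b-y_ay_b').
\]
We denote by $\mu_k$ the counting measure of these zeros, with multiplicities,
divided by $k$.

An infinite point $a=e^{i\varphi}\infty$ is replaced by an auxiliary finite one.
Given a domain $D\Subset G$, take $a'=re^{i\varphi}$ with $r$ large, and the branch
of $\sqrt P$ for which $\re\int\sqrt P\,dz$ decreases towards infinity along the
ray. The following facts are standard in the WKB method \cite{F} and hold uniformly
in $\lambda\in D$. For large $|k|$ and small $|\arg k|$ the decaying solution can
be normalized by $y_a(a')=1$. It is then holomorphic in $(\lambda,k)$, and
\begin{equation}\label{inf}
y_a'(a')=k\sqrt{P(a',\lambda)}\,\bigl(1+O(k^{-1})\bigr).
\end{equation}
For small $|\theta|$ the half-plane
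$\re\bigl(e^{i\theta}\int_{a'}^z\sqrt P\,dz\bigr)\leqslant0$ adjoining $a'$
contains neither turning points nor the other boundary point. We shall write $a$
for $a'$ and work in $D$; the point $b$ is treated in the same way. The theorems
below show that the resulting limit objects do not depend on these choices.

We next recall some facts on the flat metric $|\sqrt{P}\,dz|$, where $P\not\equiv0$
is entire in $z$ \cite[\S\S8, 14, 16]{St}. The total angle at a turning point (a
zero of $P$) of order $m$ is $(m+2)\pi$. An arc is {\it straight} if its interior
contains no turning points and $\arg(\sqrt P\,dz)$ is constant on it. A
{\it geodesic} is a locally shortest path. It consists of straight arcs which meet
at turning points and form there angles $\geqslant\pi$ on both sides. Every
geodesic is the unique shortest path between its ends. For transcendental $P$ the
metric may be incomplete, and two points need not be joined by a geodesic.

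\begin{Definition}
Let $\gamma_\lambda$ be the geodesic from $a$ to $b$ for $P(\cdot,\lambda)$. Denote
by $N$ the set of $\lambda$ for which $\gamma_\lambda$ does not exist, or passes
through a multiple turning point, or has a turning point as one of its ends. For
$\lambda\notin N$ the turning points on $\gamma_\lambda$ divide it into
{\it sides} $\sigma_j$, with {\it periods}
\[
S_j=\int_{\sigma_j}\sqrt{P(z,\lambda)}\,dz\ne0 .
\]
The periods are defined up to sign and continue holomorphically to nearby
$\lambda$. A side is {\it vertical} if $\re S_j=0$. We put
\[
\cV=\bigl\{\lambda\in G\setminus N\ \big|\ \gamma_\lambda\text{ has a vertical side}\bigr\}.
\]
The problem is {\it resonant} if, for some $\lambda\in\cV$ (and some choice of the
auxiliary points, if these are needed), the period of a vertical side is constant
as a function of $\lambda$.
\end{Definition}

The limit distribution is governed by the function
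\begin{equation}\label{u}
u(\lambda)=\inf_\beta\int_\beta\bigl|\re\bigl(\sqrt{P(z,\lambda)}\,dz\bigr)\bigr|,
\end{equation}
where $\beta$ runs over all piecewise smooth paths from $a$ to $b$. We call the
integral in \eqref{u} the {\it height} of $\beta$.

\begin{Theorem}\label{Th1}
Let $P$ be of class {\rm(A)} or {\rm(B)}. Then $N$ is closed and has Hausdorff
dimension zero, and $u(\lambda)=\sum_j|\re S_j|$ for $\lambda\notin N$. The function
$u$ coincides almost everywhere with a subharmonic function. As $k\to\infty$
outside a set of density zero,
\begin{equation}\label{weyl}
k^{-1}\log|\Delta(\cdot,k)|\to u\ \text{ in }L^1_{\rm loc},\qquad
\mu_k\to\mu:=\frac1{2\pi}\nabla^2u\ \text{ weakly}.
\end{equation}
If the problem is not resonant, no values of $k$ need be excluded.
\end{Theorem}

\begin{Theorem}\label{Th2}
Let $P$ be of class {\rm(A)} or {\rm(B)}, and let the problem be non-resonant.
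Denote by $T$ the closure of $\cV$ in $G$.
\begin{enumerate}
\item $T=\supp\mu$, and $T$ is the limit spectral set. Each compact subset of
$G\setminus T$ is free of spectrum for all large $k$. Each neighbourhood of a point
of $T$ contains at least $ck$ eigenvalues for all large $k$, with some $c>0$.
\item Near every point outside $N$ the set $T$ is a finite union of analytic arcs.
On such an arc $d\mu=\frac1{2\pi}|d(S_+-S_-)|$, where $S_\pm$ are the values on its
two sides of the sum $\sum\pm S_j$, taken with the signs which make all real parts
positive.
\item $T$ has no compact components. In the case {\rm(B)} it is connected.
\end{enumerate}
\end{Theorem}

A vertical side joins $a$ to $b$, or a boundary point to a turning point, or two
turning points. These possibilities correspond to the balanced, essential critical
and essential singular curves of \cite{ST}. Theorem \ref{Th2} allows any number of
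sides to be vertical along the same arc, and no points are removed from $G$.
Resonance is implicitly excluded in \cite{ST}, where the sets $\re S_j=0$ are
regarded as curves. Example 2 shows that it does occur in the class (A). For the
classical problem with a polynomial potential, no assumption is needed.

\begin{Theorem}\label{Th3}
If $V$ is a non-constant polynomial, the problem with $P=V(z)-\lambda$ is
non-resonant for all admissible boundary points, finite or infinite. If $V$ is a
non-constant entire function and $a$, $b$ are finite, the problem with
$P=e^{i\theta}V(z)-\lambda$ is non-resonant for all but countably many real
$\theta$.
\end{Theorem}

We have not been able to decide whether a transcendental entire potential can be
resonant. For such a potential, if there is one, we prove only Theorem \ref{Th1}.
One might also hope that analyticity of $V$ near $[a,b]$ is enough for the
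spectrum to concentrate on curves. This is false.

\begin{Theorem}\label{Th4}
For every $R>0$ there is a function $V$, holomorphic in the half-plane $\im z<R$,
such that the limit spectral set of the problem with $P=V(z)-\lambda$, $a=-1$,
$b=1$ contains a disc.
\end{Theorem}

We now pass to the proofs; Theorem \ref{Th4} is proved in Example 3. The first two
lemmas deal with the existence of geodesics.

\begin{Lemma}\label{stab}
Let entire functions $P_m$ converge locally uniformly to $P\not\equiv0$, and let
$a_m\to a$, $b_m\to b$. Suppose that $a$ and $b$ are joined by a geodesic $\gamma$
for $P$. Then for large $m$ the points $a_m$ and $b_m$ are joined by geodesics for
$P_m$, and these converge to $\gamma$ uniformly in suitable parametrizations.
\end{Lemma}

\begin{proof}
Take a closed disc $B$ containing $\gamma$ in its interior. The inner distances in
$B$ defined by $P_m$ converge uniformly to the one defined by $P$. Indeed, the
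ratio of the metrics tends to $1$ outside small discs about the zeros of $P$, and
these discs have small diameter in all the metrics. Let $\gamma_m$ be a shortest
path in $B$ from $a_m$ to $b_m$, parametrized proportionally to length. By the
Arzel\`a--Ascoli argument, every subsequence has a further subsequence converging
to a shortest path in $B$ for $P$. This path must be $\gamma$. Hence for large $m$
the path $\gamma_m$ misses $\partial B$, and so it is a geodesic.
\end{proof}

\begin{Lemma}\label{small}
The set $N$ is closed and has Hausdorff dimension zero.
\end{Lemma}

\begin{proof}
By Lemma \ref{stab}, both $N$ and the set $E$ of those $\lambda$ for which
$\gamma_\lambda$ does not exist are closed. In the case (A) the metric is complete,
so $E$ is empty and $N$ is discrete. In the case (B) the set $N\setminus E$ is
countable, since it can contain only $V(a)$, $V(b)$ and critical values of $V$. It
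remains to show that $\dim E=0$ in the case (B).

Let $\lambda\in E$, $R>R_0=\max(|a|,|b|)$ and $K_R=\{|z|<R\}$. Let $L$ be the flat
length of the Euclidean segment $[a,b]$. Move a point $c$ along this segment from
$a$ to $b$. By Lemma \ref{stab}, the positions for which the geodesic from $a$ to
$c$ exists and lies in $K_R$ form an open set. It contains $a$ and does not contain
$b$. Let $c$ be the first position outside this set. A subsequence of the geodesics
to the preceding positions converges to a shortest path $\gamma$ from $a$ to $c$.
This is a geodesic of length at most $L$, it lies in $\overline{K_R}$, and it
touches $\partial K_R$ at some point $\zeta$.

The two arcs of $\gamma$ issuing from $\zeta$ bound a flat angle $\geqslant\pi$
made of directions which point into $K_R$. Follow the straight ray from $\zeta$ in
one of these directions. Each turning point is reached by at most one ray, so,
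after discarding finitely many directions, the ray meets no turning point in
$\overline{K_R}$. Being a shortest path, it has bounded length in $K_R$, and hence
it gives a crosscut of $K_R$. By the uniqueness of geodesics, different crosscuts
meet only at $\zeta$, and each of them meets $\gamma$ only at $\zeta$. Thus each
crosscut separates $a$ from $c$ and intersects $[a,c]$. The point of intersection
lies at flat distance at most $2L$ from $\zeta$.

Let $(\rho,\phi)$ be flat polar coordinates about $\zeta$. Then
$|dz|=|P|^{-1/2}d\rho$ on a ray, and $\rho\,d\rho\,d\phi=|P|\,dx\,dy$. Fix
$\alpha>0$. Integrating along a crosscut up to its first intersection with $[a,c]$
and using H\"older's inequality, we get
\begin{align*}
(R-R_0)^{2+2\alpha}&\leqslant\Bigl(\int|P|^{-1/2}d\rho\Bigr)^{2+2\alpha}\\
&\leqslant\Bigl(\int_0^{2L}\rho^{-1/(1+2\alpha)}d\rho\Bigr)^{1+2\alpha}
\int|P|^{-1-\alpha}\rho\,d\rho .
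\end{align*}
Integration in $\phi$ gives
\begin{equation}\label{area}
(R-R_0)^{2+2\alpha}\leqslant C\iint_{K_R}|V(z)-\lambda|^{-\alpha}\,dx\,dy,
\end{equation}
where $C$ does not depend on $R$ and is uniform for $\lambda$ in bounded subsets of
$E$. Suppose that $\dim E>\alpha$. By Frostman's lemma, a compact part of $E$
carries a probability measure $\nu$ such that
$\sup_w\int|w-\lambda|^{-\alpha}d\nu(\lambda)<\infty$. Integrating \eqref{area}
with respect to $\nu$, we obtain $(R-R_0)^{2+2\alpha}=O(R^2)$ as $R\to\infty$,
which is false.
\end{proof}

A piecewise smooth path $z(t)$ is called {\it progressive} if it contains no
turning points and $\re(\sqrt P\,\dot z)>0$ on each of its closed smooth pieces,
for a continuous branch of the root. Let $\cP$ be the set of $\lambda$ for which a
progressive path joins $a$ to $b$. It is open. The next lemma is a form of the
classical WKB estimate, cf.\ \cite{F,N}.

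\begin{Lemma}\label{wkb}
Locally uniformly in $\cP$,
\begin{equation}\label{asym}
\Delta(\lambda,k)=A(\lambda)e^{kS(\lambda)}\bigl(1+O(k^{-1})\bigr),
\end{equation}
where $S$ is the integral of $\sqrt P$ along any progressive path from $a$ to $b$.
The functions $S$ and $A$ are single-valued and holomorphic in $\cP$. Moreover,
$\re S=u$ and $A^4=\const\cdot P(a,\lambda)^{\pm1}P(b,\lambda)^{\pm1}$, with the
exponent $+1$ at an auxiliary point and $-1$ otherwise.
\end{Lemma}

\begin{proof}
Along a path free of turning points put $\xi=\sqrt P$, $q=\xi'/(2\xi)$ and
$X_\pm=\xi^{1/2}y_a\pm k^{-1}\xi^{-1/2}y_a'$. Then
$X_\pm'=\pm k\xi X_\pm+qX_\mp$, and Gronwall's inequality gives
\begin{equation}\label{gron}
|X_\pm(z)|\leqslant C\exp\Bigl(k\int_a^z|\re(\xi\,dz)|\Bigr).
\end{equation}
Let the path be progressive, and put $Y_\pm=X_\pm\exp(-k\int_a^z\xi\,dz)$. These
functions are bounded and satisfy $Y_+'=qY_-$, $Y_-'=-2k\xi Y_-+qY_+$. The second
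equation gives $Y_-=O(e^{-ckt})+O(k^{-1})$, where $t$ is the parameter on the path
and $t=0$ at $a$. The first equation then gives $Y_+(b)=Y_+(a)+O(k^{-1})$.

If $a$ and $b$ are the original points, then $X_+(a)=\xi(a)^{-1/2}$ and
$\Delta=(X_+(b)+X_-(b))/(2\xi(b)^{1/2})$, and \eqref{asym} follows. If $a$ is
auxiliary, then $\xi(a)$ is the branch in \eqref{inf}, since otherwise the path
could not leave the half-plane adjoining $a$. Hence
$X_+(a)=2\xi(a)^{1/2}+O(k^{-1})$. Similarly, if $b$ is auxiliary, then
$\Delta=\xi(b)^{1/2}X_+(b)(1+O(k^{-1}))$.

The same path serves for all nearby $\lambda$, so $S$ and $A$ are holomorphic. They
are single-valued because \eqref{asym}, which holds for all large real $k$,
determines them uniquely. A progressive path has height $\re S$, so
$u\leqslant\re S$. Any path can be moved off the turning points with an arbitrarily
small change of its height. Thus \eqref{gron} and \eqref{asym} give
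$\re S\leqslant u$.
\end{proof}

Denote by $u_\theta$ the function \eqref{u} for $e^{2i\theta}P$. Replacing $P$ by
$e^{2i\theta}P$ amounts to replacing $k$ by $ke^{i\theta}$. It preserves the
geodesics and the set $N$, and multiplies the periods by $e^{i\theta}$. If there are
auxiliary points, only small $\theta$ will be used. As an infimum of continuous
functions, $u_\theta(\lambda)$ is upper semicontinuous in $(\theta,\lambda)$.

\begin{Lemma}\label{prog}
If $\lambda\notin N\cup\cV$, then $\lambda\in\cP$ and $S=\sum\pm S_j$, where all
terms have positive real part. For every $\lambda\notin N$,
\begin{equation}\label{uth}
u_\theta(\lambda)=\sum_j|\re(e^{i\theta}S_j)|.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\lambda\notin N\cup\cV$, and let $z_0$ be a turning point on $\gamma_\lambda$.
The three Stokes lines at $z_0$ divide its neighbourhood into three sectors of flat
angle $\pi$. The two sides meeting at $z_0$ are not vertical and form angles
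$\geqslant\pi$, so they lie inside different sectors. The function
$\int_{z_0}^z\sqrt P\,dz$ maps these two sectors, together with the Stokes line
between them, onto a disc slit along a vertical radius. For one choice of the root,
the incoming side becomes a radius in the left half-disc and the outgoing side a
radius in the right half-disc. Replace the corner by two segments which meet on the
unslit vertical radius. Doing this at every corner, we obtain a progressive path
with the required integral.

Applying this to $e^{2i\theta}P$ and using Lemma \ref{wkb}, we get \eqref{uth} for
all $\theta$ outside a discrete set. For the remaining $\theta$, the inequality
$\geqslant$ follows from upper semicontinuity, and the inequality $\leqslant$ from
taking $\beta=\gamma_\lambda$.
\end{proof}

\begin{Lemma}\label{loc}
Let $\lambda_0\notin N$, and let $S_0,\dots,S_m$ be the holomorphic continuations of
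the periods of $\gamma_{\lambda_0}$. For $\lambda$ near $\lambda_0$, the period of
every side of $\gamma_\lambda$ coincides, as a germ, with one of the finitely many
functions $\sum_{j=i}^{l}\pm S_j$.
\end{Lemma}

\begin{proof}
By Lemma \ref{stab}, $\gamma_\lambda$ is uniformly close to $\gamma_{\lambda_0}$. The
only turning points near it are the continuations of those on $\gamma_{\lambda_0}$.
So a side of $\gamma_\lambda$ is homotopic, in the complement of the turning points,
to a chain of continued sides $\sigma_i,\dots,\sigma_l$ joined by small circular arcs
about the intermediate turning points. These arcs affect only the signs of the root.
\end{proof}

It follows that in the non-resonant case $\cV$ is contained, near each
$\lambda_0\notin N$, in finitely many sets $\re f=0$, with $f$ holomorphic and
non-constant. In particular, $\cV$ has zero area.

We shall use two facts about subharmonic functions $f_m$ which are locally
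uniformly bounded above \cite[Theorems 3.2.12, 3.2.13]{H}. First, some subsequence
either converges in $L^1_{\rm loc}$ to a subharmonic function or tends to $-\infty$
locally uniformly. Hence convergence in measure to a finite function implies
convergence in $L^1_{\rm loc}$. Second, if $f_m\to f$ in $L^1_{\rm loc}$, with $f$
subharmonic and continuous, then $f_m\leqslant f+o(1)$ on compact sets, and the
integrals of $f_m$ over any segment converge to that of $f$. Thus $f_m\to f$ in
$L^1$ on every segment.

\begin{proof}[Proof of Theorem \ref{Th1}]
The assertions about $N$ and the formula for $u$ are contained in Lemmas
\ref{small} and \ref{prog}. Gronwall's inequality on the segment $[a,b]$ gives
$|\Delta(\lambda,k)|\leqslant e^{C|k|}$ for large $|k|$, locally uniformly in
$\lambda$. So the subharmonic functions $v_k=k^{-1}\log|\Delta(\cdot,k)|$ are locally
uniformly bounded above, and $\mu_k=\frac1{2\pi}\nabla^2v_k$. It is therefore enough
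to prove that $v_k\to u$ locally in measure.

In the non-resonant case almost every $\lambda$ lies outside $N\cup\cV$, and there
$v_k(\lambda)\to u(\lambda)$ by Lemmas \ref{wkb} and \ref{prog}.

In the general case fix $\lambda\notin N$. The functions
$\kappa\mapsto t^{-1}\log|\Delta(\lambda,t\kappa)|$ are subharmonic and uniformly
bounded above in a complex neighbourhood of $[1,2]$. By the same two lemmas, as
$t\to\infty$ they converge to $\sum_j|\re(\kappa S_j)|$ outside finitely many rays.
Hence they converge in $L^1[1,2]$, and the mean of $|v_k(\lambda)-u(\lambda)|$ over
$t\leqslant k\leqslant2t$ tends to zero. By dominated convergence, the same is true
of the mean of
\[
\varepsilon_D(k)=\iint_D\min(1,|v_k-u|)
\]
for every disc $D\Subset G$. Thus $\varepsilon_D(k)\to0$ outside a set of $k$ of
density zero. A diagonal argument gives one such set for a countable family of discs
covering $G$.
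\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
Write $\tilde u$, $\tilde u_\theta$ for the subharmonic functions which coincide with
$u$, $u_\theta$ almost everywhere. They exist by Theorem \ref{Th1}.

We first show that $\cV\subset\supp\mu$. Suppose that $\lambda_0\in\cV$ and that
$\tilde u$ is harmonic in a neighbourhood of a closed disc $B$ centred at
$\lambda_0$. For small $\theta>0$ the function
\[
w_\theta=\frac{\tilde u_\theta+\tilde u_{-\theta}-2\cos\theta\;\tilde u}{2\sin\theta}
\]
is subharmonic there. By \eqref{uth}, almost everywhere
\begin{equation}\label{w}
w_\theta=\sum_j\max\bigl(0,\ |\im S_j|-\cot\theta\,|\re S_j|\bigr).
\end{equation}
The right-hand side is at most the length of $\gamma_\lambda$, hence at most the flat
length of $[a,b]$, which is bounded on $B$. It tends to zero as $\theta\to0$ for
every $\lambda\notin N\cup\cV$. So the mean of $w_\theta$ over $B$ tends to zero.

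On the other hand, for small $\theta>0$ none of the numbers
$e^{\pm i\theta}S_j(\lambda_0)$ is imaginary. By Lemmas \ref{wkb} and \ref{prog}, the
functions $u_{\pm\theta}$ are harmonic near $\lambda_0$, so
$\tilde u_{\pm\theta}(\lambda_0)=u_{\pm\theta}(\lambda_0)$. Also
$\tilde u(\lambda_0)\leqslant u(\lambda_0)$, since $\tilde u$ is continuous at
$\lambda_0$ and $u$ is upper semicontinuous. Hence $w_\theta(\lambda_0)$ is not less
than the right-hand side of \eqref{w} at $\lambda_0$. This is at least the length of
a vertical side of $\gamma_{\lambda_0}$, which contradicts the sub-mean-value
inequality. Thus $T\subset\supp\mu$.

Next let $O\Subset G$ be an open set bounded by finitely many polygons which miss
$T\cup N$. Then $\partial O\subset\cP$. Since $S$ is single-valued, \eqref{asym}
shows that for large $k$ the number of eigenvalues in $O$ equals the winding number
of $A$ along $\partial O$. By the formula for $A^4$ this number is not positive,
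because $P$ does not vanish at the auxiliary points. Hence $O$ is free of spectrum
for large $k$, and $\mu(O)=0$.

By Lemma \ref{small}, almost every horizontal line and almost every vertical line
misses $N$. So each point of $G\setminus T$ lies in a rectangle $O$ of the above kind.
Together with \eqref{weyl}, this proves assertion 1. A compact component of $T$ could
also be enclosed in such a set $O$, which is impossible since $T=\supp\mu$.

In the case (B), $P/(-\lambda)\to1$ locally uniformly as $\lambda\to\infty$. By Lemma
\ref{stab}, for large $|\lambda|$ the geodesic consists of one side, close to $[a,b]$.
The square of its period is $-\lambda(b-a)^2+O(1)$ and is univalent near infinity.
So $T$ is a single arc near infinity. It has no compact components, and therefore it
is connected. Assertion 3 is proved.

Finally, let $\lambda_0\notin N$. By Lemma \ref{loc}, near $\lambda_0$ the set $\cV$
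lies on finitely many analytic arcs issuing from $\lambda_0$, and the sectors between
them lie in $\cP$. In each sector $S$ coincides with one of the functions
$\sum_{j=0}^m\pm S_j$, which are holomorphic in a full neighbourhood of $\lambda_0$.
Let $S_\pm$ be these functions on the two sides of an arc. Since $\nabla^2u$ is a
positive measure, $\re S_+=\re S_-$ on the arc, and the density of $\nabla^2u$ there
is the jump $|S_+'-S_-'|$ of the normal derivative. So the arc lies in $T$ if
$S_+'\not\equiv S_-'$, and misses $T$ otherwise. There is no atom at $\lambda_0$,
because $u$ is bounded. This proves assertion 2.
\end{proof}

In the proof of Theorem \ref{Th3} we use a Cauchy type integral in the manner of
\cite{PRY,PM}; on identically vanishing hyperelliptic integrals see also \cite{GP}.
A polynomial $g$ is a {\it right factor} of a polynomial $V$ if $\deg g\geqslant2$
and $V=W\circ g$ for some polynomial $W$; the case $g=V$ is allowed. Let $d=\deg V$,
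and let $z_1(\lambda),\dots,z_d(\lambda)$ be the roots of $V-\lambda$. We need two
known results.

\begin{itemize}
\item[(F1)] Let $U\subset\QQ^d$ consist of the vectors which have zero sum over every
set of indices forming a fibre of a right factor of $V$. Every subspace of $\QQ^d$
invariant under the monodromy group of $V$ either contains $U$ or is orthogonal to
it. This follows from \cite[Theorem 3.1]{PM}, since the blocks of the monodromy group
with more than one element are exactly these fibres.
\item[(F2)] If $V$ has two right factors of coprime degrees, then either one of them
has the form $\alpha(z-c)^m+\beta$, or both have the form $\alpha T_m(\ell(z))+\beta$,
where $T_m$ is a Chebyshev polynomial and $\ell$ is linear. This follows from
Engstrom's theorem and the second theorem of Ritt, see \cite[Chapter 1]{Sc}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{Th3}]
By Lemma \ref{loc}, only countably many non-zero constants can occur as constant
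periods for a given $V$. Passing to $e^{i\theta}V$ multiplies them by $e^{i\theta/2}$.
This proves the second assertion.

Let $V$ be a polynomial. We show that no straight arc $\sigma$, whose ends are simple
turning points or fixed regular points, has a constant period. Multiplying $V$ and
$\lambda$ by a constant and translating $z$, we may assume that $V$ is monic and has
no term $z^{d-1}$. Then for large $\lambda$ we have
$z_j=\omega^j\lambda^{1/d}+o(1)$, where $\omega=e^{2\pi i/d}$. Suppose that the period
of $\sigma$ is constant near $\lambda_0$.

{\it Case 1: one end is fixed and the other is a turning point.} Continue the period
to large $\lambda$, deforming the path of integration. The deformed path is homotopic
to a product of the segments joining its ends to $0$ and of loops which go from $0$
around the points $z_j$ along the segments $[0,z_j]$. We have
\[
\int_0^{z_j}\sqrt{V-\lambda}\,dz=\pm\sqrt{-\lambda}\;z_j
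\Bigl(\int_0^1\sqrt{1-x^d}\,dx+o(1)\Bigr).
\]
Each loop contributes twice such an integral, and the segment to a fixed end
contributes $O(|\lambda|^{1/2})$. Since the period is constant,
\begin{equation}\label{par}
\sum_j n_j\omega^j=0,
\end{equation}
where $n_j$ are integers, and $n_j$ is odd exactly when $z_j$ is an end of the path.
In the present case this says that $1/2$ is an algebraic integer, which is false.

{\it Case 2: both ends are turning points.} If they are continued to $z_i$ and $z_j$,
then \eqref{par} shows that $(\omega^i+\omega^j)/2$ is an algebraic integer. All its
conjugates have modulus less than $1$, so it is zero. This holds for every
continuation. Thus the sum of the two ends is an algebraic function which has no
finite poles and tends to zero at infinity on all its branches. It vanishes
identically, so $V$ is even and the ends of $\sigma$ are opposite. By the uniqueness
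of geodesics, $\sigma$ is symmetric and passes through $0$. Its half then has a
constant period, contrary to Case 1.

{\it Case 3: both ends are fixed.} Call them $a$ and $b$. Replace $\sigma$ by a
homotopic polygonal path $\beta$ on which $V$ takes the values $V(a)$, $V(b)$ only at
the ends. Consider
\[
H(w)=\int_\beta\frac{\sqrt{V(z)-\lambda_0}}{V(z)-w}\,dz,\qquad w\notin V(\beta).
\]
Its Taylor coefficients at $\lambda_0$ are multiples of the derivatives of the period,
of orders $1,2,\dots$. So $H=0$ near $\lambda_0$. When $w$ crosses $V(\beta)$, each
piece of $\beta$ lying over the crossing point changes $H$ by
$\pm2\pi i\sqrt{w-\lambda_0}\,z_j'(w)$, where $z_j$ is the branch on that piece. Hence
in every component of $\CC\setminus V(\beta)$ the function $H$ is a linear combination
of such algebraic functions.

Let $Z_a(w)$ be the mean of the branches $z_j(w)$ which tend to $a$ as $w\to V(a)$,
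and define $Z_b$ similarly. Let $w$ run $M$ times around a small circle about $V(a)$,
where $M$ is divisible by the multiplicities of all roots of $V-V(a)$. Both $H$ and
the algebraic functions return to their initial values. So the jumps, continued
analytically to the end of the route, add up to zero. The initial arc of $\beta$
contributes $\pm2\pi iM\sqrt{w-\lambda_0}\,Z_a'$. The final arc contributes the same
expression with $Z_b$ if $V(b)=V(a)$, and nothing otherwise.

For $d=1$ this is already a contradiction. For $d\geqslant2$ we have $\sum z_j\equiv0$.
Averaging over the continuations around infinity shows that a linear combination of
the $z_j$ which is constant must be zero. If $V(a)\ne V(b)$, we get $Z_a\equiv0$, so
$a=0$. Likewise $b=0$, which is impossible. Hence $V(a)=V(b)$ and
$Z_a\pm Z_b\equiv0$. Since $a\ne b$, this gives
\begin{equation}\label{rel}
b=-a\ne0,\qquad Z_a+Z_b\equiv0 .
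\end{equation}
It suffices to deduce that $V$ is even. Then, as in Case 2, the half of $\sigma$ from
$0$ to $b$ has a constant period, and its ends violate the first relation in
\eqref{rel}.

The vectors $v\in\QQ^d$ with $\sum v_jz_j\equiv0$ form an invariant subspace. It does
not contain $U$, because $(\omega^{-j})\in U\otimes\CC$ and
$\sum\omega^{-j}z_j\not\equiv0$. By (F1) it is orthogonal to $U$. Let
$t=V^{1/d}=z+O(z^{-1})$, and let $F_m$ be the polynomial part of $t^m$, that is, the
Faber polynomial. If $g$ is a monic right factor of degree $p$, then
$t^p=g+\const+O(z^{-p})$ is a Laurent series in $g$. On a distant fibre of $g$ the
values of $t$ differ by the $p$-th roots of unity. For $p\nmid m$ the sum of $F_m$ over
this fibre is therefore $O(z^{-1})$. It is a polynomial in $g$, so it vanishes.

Thus $(F_m(z_j))\in U\otimes\CC$ whenever $m$ is not divisible by the degree of any
right factor. Pair this vector with the vector of coefficients of $Z_a+Z_b$ and let
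$\lambda\to V(a)$. We get $F_m(a)+F_m(-a)=0$ for all such $m$. Put
$s=\sqrt{z^2-a^2}\sim z$. The generating function of the Faber polynomials gives
\[
2\log\frac st=-\sum_{m\geqslant1}\frac{F_m(a)+F_m(-a)}{m}\,t^{-m}.
\]
Let $g$ be a monic right factor of least degree $p$. It follows that
\[
s^p=g+\const+c_1z^{-1}+O(z^{-2}),
\]
where $c_1=0$ unless $V$ has a right factor of degree $p+1$. If $p$ is even, then $g$,
and hence $V$, is even. If $p$ is odd, the binomial expansion of $s^p$ shows that
$c_1\ne0$, so there is a right factor $\tilde g$ of even degree $p+1$. It also shows
that $g=z^p-\frac p2a^2z^{p-2}+\cdots$ is not of the form $(z-c)^p+\const$. By (F2),
$\tilde g$ is a power or a Chebyshev polynomial, up to linear changes. In both cases
it is even about some point. Then so is $V$, and this point is $0$ by our
normalization.
\end{proof}

\bigskip
{\Large\bf\noindent Examples}
\bigskip

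The first example is transcendental. The other two show the limits of Theorems
\ref{Th1} and \ref{Th2}.

{\bf Example 1.} {\it The exponential potential.} Let $P=e^z-\lambda$, and let $a$, $b$
be any finite points. For $\lambda=0$ the function $2e^{z/2}$ maps the plane
isometrically onto the universal cover of the punctured plane. So there is no geodesic
from $a$ to $b$ if $|\im(b-a)|\geqslant2\pi$, and the set $E$ in the proof of Lemma
\ref{small} can be non-empty. For $\lambda\ne0$ put $q=\sqrt{-\lambda}$ and
$\rho=(\sqrt P-q)/(\sqrt P+q)$. Then
\[
\int\frac{dz}{\sqrt P}=\frac{\log\rho}{q},\qquad
\int\sqrt P\,dz=2\sqrt P+q\log\rho .
\]
If a side had a constant period, the increment of $\log\rho$ along it would vanish.
Then $\sqrt P$ would take the same value at both ends, and the period would be zero,
which is impossible. Thus the problem is non-resonant, and its spectrum converges to a
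connected graph.

\bigskip
{\bf Example 2.} {\it A resonant family.} Let $P=(z-\lambda)^2-1$, $a=-\infty$,
$b=+\infty$. The geodesic always contains the vertical side $[\lambda-1,\lambda+1]$,
with period $\pm\pi i/2$. A shift of $z$ reduces the problem to the harmonic
oscillator. So the spectrum is the whole of $\CC$ if $k$ is an odd integer, and is
empty otherwise. In the class (A), therefore, neither the exceptional set in Theorem
\ref{Th1} nor the hypothesis of Theorem \ref{Th2} can be dropped.

\bigskip
{\bf Example 3.} {\it An analytic potential with a two-dimensional limit spectrum.} We
prove Theorem \ref{Th4}. It is known that small perturbations depending on $k$ can
spread the spectrum over a domain \cite{Ha}. Here the potential does not depend on $k$.

Let $V_0=-e^{4iz}$. A primitive of $\sqrt{V_0}$ is $\Phi=\frac12e^{2iz}$, with
$\re\Phi=\frac12e^{-2y}\cos2x$, where $z=x+iy$. For $R<r\leqslant R+1$ let $\Pi_r$ be
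the rectangle $|x|\leqslant1$, $0\leqslant y\leqslant r$. Let $\beta$ be the path from
$-1$ to $1$ along its left, upper and right sides. Along $\beta$ the derivative of
$\re\Phi$ is positive up to a non-degenerate maximum at a point $\zeta^*$ inside the
upper side, and is negative afterwards. At $\zeta^*$ we have $\partial_y\re\Phi<0$.
There is $\varepsilon=\varepsilon(R)>0$ such that these properties persist for a
primitive $\Phi$ of $\sqrt{V-\lambda}$ whenever $V$ is holomorphic near $\Pi_r$,
$\|V-V_0\|_{C^1(\Pi_r)}<\varepsilon$ and $|\lambda|<\varepsilon$.

Fix such $V$ and $\lambda$. Put $\zeta=\zeta^*-i\eta$, where $\eta>0$ is small, so that
$\im\zeta>R$ and $\re\Phi(\zeta)>\re\Phi(\zeta^*)$. We claim that {\it for every
$\tau\in(0,1)$ and all large $k$ there is $t$ with $|t|<\tau$ such that $\lambda$ is an
eigenvalue for the potential $V+t/(z-\zeta)$.}

The height of $\beta$ is $M=\re\bigl(2\Phi(\zeta^*)-\Phi(-1)-\Phi(1)\bigr)$. By
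\eqref{gron}, both $\Delta(\lambda,k)$ and the values of $y_ay_b$ on $\beta$ are
$O(e^{kM})$. The point $\zeta$ is reached from each of the points $\pm1$ by a
progressive path: follow $\beta$ almost to $\zeta^*$ and then go straight to $\zeta$.
By Lemma \ref{wkb}, $|y_a(\zeta)y_b(\zeta)|\geqslant e^{k(M+c)}$ for some $c>0$ and all
large $k$. Let $\delta(t)$ be the characteristic determinant for the potential
$V+t/(z-\zeta)$. It is entire in $t$, and
\[
\delta'(0)=k\int_{-1}^1\frac{y_ay_b}{z-\zeta}\,dz
=2\pi ik\,y_a(\zeta)y_b(\zeta)+k\int_\beta\frac{y_ay_b}{z-\zeta}\,dz .
\]
Hence $|\delta'(0)|\geqslant e^{k(M+c)}$ for large $k$. Also $|\delta(t)|<e^{Ck}$ for
$|t|\leqslant1$, with some $C>M+1$. If $\delta$ had no zeros in $|t|<\tau$, the function
$Ck-\log|\delta|$ would be positive and harmonic there. Harnack's inequality would give
\[
|\delta'(0)|\leqslant\frac2\tau\,|\delta(0)|\bigl(Ck-\log|\delta(0)|\bigr)=O(ke^{kM}).
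\]
This contradiction proves the claim.

Now take a sequence $\lambda_m$ dense in the disc $|\lambda|<\varepsilon$, and put
$r_0=R+1$. Apply the claim to $V_{m-1}$, $\lambda_m$ and the rectangle $\Pi_{r_{m-1}}$.
It gives a point $\zeta_m$, and we choose $r_m\in(R,\im\zeta_m)$. We then obtain
$k_m>m$ and a potential $V_m=V_{m-1}+t_m/(z-\zeta_m)$ for which $\lambda_m$ is an
eigenvalue at $k=k_m$. The number $t_m$ can be taken as small as we wish. We require the
added term to have $C^1$-norm less than $2^{-m-1}\varepsilon$ in the half-plane
$\im z\leqslant r_m$. By Hurwitz's theorem, we may also require all later terms to be so
small that the limit potential has, at $k=k_m$, an eigenvalue within $1/m$ of
$\lambda_m$. The function $V=\lim V_m$ is holomorphic for $\im z<R$, and its limit
spectral set contains the disc $|\lambda|<\varepsilon$. \qed

\end{document}
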